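\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\Lambda_\omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}

\begin{document}

\title[Closed ideals in analytic Lipschitz algebras]{A short proof that closed
ideals in analytic weighted Lipschitz algebras are standard.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouya proved that the closed ideals of the analytic weighted Lipschitz algebra
$\cL$ are standard when the modulus of continuity $\omega$ satisfies a
regularity condition. We give a short proof which uses only classical facts
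about Hardy spaces and Banach algebras. It does not need the F-property, and it
applies to every modulus of continuity.
\end{abstract}
\maketitle

\section{\bf Introduction and statement of the theorem.}

We write $\D$ for the open unit disk, $\T$ for the unit circle, $\cH^p$ for the
Hardy spaces and $\cA(\D)$ for the disk algebra. By a \emph{modulus of
continuity} we mean a continuous nondecreasing function $\omega$ on $[0,2]$,
with $\omega(0)=0$, for which $\omega(t)/t$ is nonincreasing and tends to
infinity as $t\to0$. For $f\in\cA(\D)$ put
$$[f]_\omega:=\sup_{z,w\in\overline\D,\ z\neq w}
\frac{|f(z)-f(w)|}{\omega(|z-w|)},\qquad
\|f\|_\omega:=\|f\|_\infty+[f]_\omega .$$
The functions $f\in\cA(\D)$ satisfying
$$|f(z)-f(w)|=o\big(\omega(|z-w|)\big)\qquad
(\text{uniformly, as }|z-w|\to0)$$
form a Banach algebra $\cL$ under this norm.

A nonzero closed ideal $\cI$ has two obvious invariants: the set $E_\cI$ of its
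common zeros on $\T$, and the greatest common inner divisor $U_\cI$ of its
elements. It is called \emph{standard} if it contains every function of the
algebra that vanishes on $E_\cI$ and is divisible by $U_\cI$. All closed ideals
are standard in the disk algebra (Beurling and Rudin, see \cite{Hof}), in the
algebra of functions with derivative in $\cH^2$ (Korenblum \cite{Kor}), and in
$\cL$ for $\omega(t)=t^\alpha$, $0<\alpha<1$ (Matheson \cite{Mat}, Shamoyan
\cite{Sha}). For these power weights, Bahajji-El Idrissi and El-Fallah
\cite{BE} later found an elementary proof of Matheson's approximation theorem.

For slowly varying $\omega$ the set $E_\cI$ need not be a Carleson set, and the
classical resolvent method is not available. Bouya \cite{Bou} overcame this
difficulty. He showed that the closed ideals of $\cL$ are standard provided that
\begin{equation}\label{cond}
\omega(t^p)\geq c_p\,\omega(t)^p\qquad(1\leq p\leq2)
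\end{equation}
with constants $c_p>0$. This settled a question of Shirokov on logarithmic
weights. Bouya and Zarrabi \cite{BZ} adapted the method to big Lipschitz
algebras, under a stronger condition on $\omega$.

The proof in \cite{Bou} relies on Shirokov's theorem \cite{Shi} that division
by inner factors preserves $\cL$ (the F-property). It first places the square
of an outer function in the ideal, through several successive approximations. A
second and more delicate approximation then lowers the exponent from $2$ to
$1$. Our proof approximates the given function $g$ directly, in two steps.
\begin{itemize}
\item[1.] We show that it suffices to approximate $g$ pointwise, with bounded
norms, from the ideal that $\cI$ generates in $\cH^\infty$. After this, factors
of elements of $\cI$ need not be smooth, and no $o(1)$ estimates are required.
\item[2.] We take $f\in\cI$, keep only the factor $h$ of $f/U_\cI$ that comes
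from a small neighborhood of $E_\cI$, and approximate $g$ by $gkh$. Here $k$ is
an explicit function, close to $1$ at the origin, which is small wherever $h$
oscillates rapidly.
\end{itemize}

Several ingredients are borrowed. Cutting a function along arcs is Korenblum's
device \cite{Kor}, and we estimate the two sides of the cut in the same way as
\cite{Bou}. Step 1 combines de Leeuw's embedding \cite{dL} with a dilation
argument familiar from the study of cyclic vectors in the Dirichlet space (see
\cite{BS,EKMR}). The function $k$ is built from a Cauchy integral with poles
pushed off the circle, as in the constructions of Carleson \cite{Car} and of
Taylor and Williams \cite{TW}. Its density is a weight of Helson--Szeg\H{o} type
\cite{HS}. The new point is the use of $k$, which takes the place of the extra
powers of $g$ in \cite{Bou}. Those powers were the reason for \eqref{cond}, so
this hypothesis disappears.

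\begin{thm}\label{main}
Let $\omega$ be any modulus of continuity and let $\cI\neq\{0\}$ be a closed
ideal of $\cL$. Then
$$\cI=\big\{g\in\cL\ :\ g=0\text{ on }E_\cI\text{ and }
g/U_\cI\in\cH^\infty\big\}.$$
\end{thm}

This contains \cite[Theorem 1.1]{Bou}. It also covers weights such as
$\omega(t)=t\log(2e/t)$, for which \eqref{cond} fails and for which we know of
no earlier proof.

\section{\bf Two auxiliary results and proof of Theorem \ref{main}.}

From now on $\cI$ is fixed, $E:=E_\cI$ and $U:=U_\cI$. We denote by
$\cI\cH^\infty$ the set of finite sums $\sum f_jq_j$ with $f_j\in\cI$ and
$q_j\in\cH^\infty$. The following two theorems are proved in Sections
\ref{sec-crit} and \ref{sec-approx}.

\begin{thm}\label{crit}
Let $g_n\in\cI\cH^\infty\cap\cA(\D)$ satisfy $\sup_n\|g_n\|_\omega<\infty$. If
$g_n$ converges pointwise in $\D$ to a function $g\in\cL$, then $g\in\cI$.
\end{thm}

\begin{thm}\label{approx}
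Let $g\in\cL$ vanish on $E$ and satisfy $g/U\in\cH^\infty$. There are functions
$\varphi_n$ in the unit ball of $\cH^\infty$, with $\varphi_n(0)\to1$, such that
$$g\varphi_n\in\cI\cH^\infty\cap\cA(\D)\qquad\text{and}\qquad
\|g\varphi_n\|_\omega\leq C\|g\|_\omega,$$
where $C$ is an absolute constant.
\end{thm}

\noindent{\bf Proof of Theorem \ref{main}.}
The inclusion $\subseteq$ holds by the definition of $E$ and $U$. Let $g$ belong
to the right-hand side, and take $\varphi_n$ from Theorem \ref{approx}. By
Montel's theorem and the maximum principle, $\varphi_n\to1$ pointwise in $\D$.
Theorem \ref{crit}, applied to $g_n=g\varphi_n$, gives $g\in\cI$. \qed

\section{\bf Bounded approximation in $\cL$.}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ involve absolute constants only.
We write $m$ for normalized Lebesgue measure on $\T$, $P[\,\cdot\,]$ for the
Poisson integral, and $\|\sigma\|$ for the mass of a positive measure $\sigma$.
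Setting $\omega(t):=\omega(2)$ for $t>2$, we have
\begin{equation}\label{om}
\omega(s)\leq\max(1,s/t)\,\omega(t)\qquad(s\geq0,\ t>0).
\end{equation}

\subsection{Preliminary lemmas}

We use the following classical facts \cite[Chapters 5--7]{Hof}. The zeros on
$\T$ of a nonzero function in $\cA(\D)$ form a set of measure zero, and this set
contains the support of its singular measure. By Beurling's theorem, the closure
of $\cI$ in $\cH^2$ is $U\cH^2$. Finally, every $f\in\cH^\infty$ with
$0<\|f\|_\infty\leq1$ has the canonical factorization
$$f(z)=cB(z)\exp\Big\{-\int_\T\frac{\eta+z}{\eta-z}\,d\mu(\eta)\Big\}
\qquad(z\in\D),$$
where $|c|=1$, $B$ is the Blaschke product of the zeros $z_j$ of $f$, and $\mu$
is the sum of $\log(1/|f|)\,m$ and a positive singular measure.

It is convenient to record this factorization in one finite measure on
$\overline\D$,
$$\nu_f:=\sum_j(1-|z_j|^2)\,\delta_{z_j}+2\mu .$$
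Products of functions correspond to sums of measures. Restricting $\nu_f$ to a
Borel set and to its complement splits $f$ into two factors bounded by $1$. From
$|f(0)|^2=e^{-2\|\mu\|}\prod|z_j|^2$ we get
\begin{equation}\label{mass}
1-\|\nu_f\|\leq|f(0)|^2\leq e^{-\|\nu_f\|}.
\end{equation}
If $\zeta\in\T\setminus\supp\nu_f$, then $f$ extends analytically to a
neighborhood of $\zeta$, and logarithmic differentiation gives
\begin{equation}\label{der}
|f(\zeta)|=1,\qquad |f'(\zeta)|=\int\frac{d\nu_f(\eta)}{|\zeta-\eta|^2}.
\end{equation}

The first lemma allows us to discard factors that live away from $E$.

\begin{lem}\label{local}
Let $h,v\in\cH^\infty$ and $Uhv\in\cI$. Suppose that $v$ extends analytically to
a neighborhood of each point of $E$ and has no zero on $E$. Then
$Uh\in\cI\cH^\infty$.
\end{lem}

\begin{proof}
We claim that no character $\chi$ of $\cH^\infty$ annihilates both $v$ and all
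the functions $f/U$, $f\in\cI$. Let $\lambda:=\chi(z)\in\overline\D$. We have
$\chi(q)=q(\lambda)$ if $q\in\cA(\D)$, by polynomial approximation. The same
holds if $q\in\cH^\infty$ is analytic at $\lambda$, because then
$q-q(\lambda)\in(z-\lambda)\cH^\infty$.

If $\lambda\in\D$, some $f/U$ is nonzero at $\lambda$, since $U$ is the greatest
common divisor. If $\lambda\in\T\setminus E$, some $f\in\cI$ satisfies
$\chi(U)\chi(f/U)=f(\lambda)\neq0$. If $\lambda\in E$, then
$\chi(v)=v(\lambda)\neq0$. This proves the claim.

Hence $1=q_0v+\sum_{j=1}^Nq_jf_j/U$ for some $q_j\in\cH^\infty$ and $f_j\in\cI$.
Multiply this identity by $Uh$.
\end{proof}

The second lemma provides the function $k$.

\begin{lem}\label{damp}
Let $X\subset\overline\D$ be a nonempty compact set, let $d:=\dist(\cdot,X)$,
and let $\sigma\neq0$ be a finite positive measure on $\overline\D$. Put
\begin{equation}\label{defM}
M(\zeta):=1+\int\frac{d(\zeta)}{\big(d(\zeta)+|\zeta-\eta|\big)^2}\,
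d\sigma(\eta)\qquad(\zeta\in\T\setminus X).
\end{equation}
There is a function $k$ in the unit ball of $\cH^\infty$, analytic across
$\T\setminus X$, such that $k(0)\geq1-6\|\sigma\|^{1/2}$ and
\begin{equation}\label{kest}
|k|+d\,|k'|\lesssim M^{-2}\qquad\text{on }\T\setminus X.
\end{equation}
\end{lem}

\begin{proof}
The function $H(z):=\int(1-\overline\eta z)^{-1}d\sigma(\eta)$ satisfies
\begin{equation}\label{reH}
\re H(z)\geq\int\frac{1-|z|}{|1-\overline\eta z|^2}\,d\sigma(\eta)>0
\qquad(z\in\D).
\end{equation}
Therefore $\re H^{\pm1/2}\leq|H|^{\pm1/2}\leq\sqrt2\,\re H^{\pm1/2}$. Let $W$ be
the boundary function of $|H|^{1/2}$. A positive harmonic function majorizes the
Poisson integral of its boundary values, so
\begin{equation}\label{A2}
P[W]\leq\sqrt2\,|H|^{1/2},\qquad P[1/W]\leq\sqrt2\,|H|^{-1/2}
\qquad\text{in }\D.
\end{equation}
Define
$$\Psi(z):=\int_\T\frac{W(\eta)\,dm(\eta)}{1+d(\eta)-\overline\eta z},
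\qquad k:=(1+\Psi)^{-4}.$$
Since $\re\Psi\geq0$, we have $|k|\leq1$. Also
$0\leq\Psi(0)\leq P[W](0)\leq\sqrt2\,\|\sigma\|^{1/2}$, which gives the bound
for $k(0)$.

Fix $\zeta\in\T\setminus X$, and set $\rho:=d(\zeta)\in(0,2]$ and
$z:=(1-\rho/2)\zeta$. Because $d$ is $1$-Lipschitz,
\begin{equation}\label{geom}
|1+d(\eta)-\overline\eta\zeta|\asymp d(\eta)+|\zeta-\eta|
\asymp\rho+|\zeta-\eta|\asymp|1-\overline\eta z|\qquad(\eta\in\overline\D).
\end{equation}
In particular $\Psi$ and $k$ are analytic at $\zeta$, and by \eqref{A2}
$$\rho\,|\Psi'(\zeta)|\lesssim P[W](z)\lesssim|H(z)|^{1/2}.$$
Now consider the arc $\gamma:=\{\eta\in\T:|\zeta-\eta|<\rho/2\}$, for which
$m(\gamma)\asymp\rho$. The real part of $(1+d(\eta)-\overline\eta\zeta)^{-1}$ is
nonnegative on $\T$. On $\gamma$, both this real part and the Poisson kernel at
$z$ are $\gtrsim1/\rho$. By the Cauchy--Schwarz inequality and \eqref{A2},
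$$\re\Psi(\zeta)\gtrsim\frac1\rho\int_\gamma W\,dm
\gtrsim\Big(\frac1\rho\int_\gamma\frac{dm}{W}\Big)^{-1}
\gtrsim\frac1{P[1/W](z)}\gtrsim|H(z)|^{1/2}.$$
Thus $\rho|\Psi'(\zeta)|\lesssim|1+\Psi(\zeta)|$. Moreover, \eqref{reH} and
\eqref{geom} give $M(\zeta)\lesssim1+|H(z)|\lesssim|1+\Psi(\zeta)|^2$. Hence
$$|k(\zeta)|+\rho|k'(\zeta)|\lesssim|1+\Psi(\zeta)|^{-4}
\lesssim M(\zeta)^{-2}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{crit}}\label{sec-crit}

Let $L$ be a continuous linear functional on $\cL$ that annihilates $\cI$. By
the Hahn--Banach theorem, it is enough to show that $L(g)=0$.

For $f\in\cL$, the quotient $Df(z,w):=(f(z)-f(w))/\omega(|z-w|)$, extended by
$0$ on the diagonal, is continuous on $\overline\D\times\overline\D$. The map
$f\mapsto(f,Df)$ is an isometric embedding, so
$L(f)=\int f\,d\mu_1+\int Df\,d\mu_2$ for two finite complex measures. Bounded
sets in $\cL$ are equicontinuous, and dominated convergence therefore yields:
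\begin{itemize}
\item[$(*)$] if a bounded sequence $f_n$ in $\cL$ converges pointwise in $\D$ to
$f\in\cL$, then $L(f_n)\to L(f)$.
\end{itemize}

For $q\in\cH^\infty$ and $0<r<1$, let $q_r(z):=q(rz)$. Then $q_r\in\cL$, and
Cauchy's estimate together with \eqref{om} gives
$$|q_r(z)-q_r(w)|\leq2\|q\|_\infty\min\Big(1,\frac{|z-w|}{1-r}\Big)
\leq2\|q\|_\infty\frac{\omega(|z-w|)}{\omega(1-r)}.$$
For $f\in\cA(\D)$ we clearly have
\begin{equation}\label{dil}
[f_r]_\omega\leq[f]_\omega,\qquad
\|f-f_r\|_\infty\leq[f]_\omega\,\omega(1-r).
\end{equation}
It follows that $[(f-f_r)q_r]_\omega\leq4[f]_\omega\|q\|_\infty$. If $f\in\cI$,
then $fq_r\in\cI$, and so by $(*)$
$$L\big((fq)_r\big)=-L\big((f-f_r)q_r\big)\longrightarrow0\qquad(r\to1).$$
By linearity, $L(u_r)\to0$ for every $u\in\cI\cH^\infty$. Choose $r_n\to1$ such
that $|L((g_n)_{r_n})|\leq1/n$. By \eqref{dil}, the functions $(g_n)_{r_n}$ are
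bounded in $\cL$ and converge pointwise to $g$. Now $(*)$ gives $L(g)=0$. \qed

\subsection{Proof of Theorem \ref{approx}}\label{sec-approx}

If $E=\emptyset$, Lemma \ref{local} with $h=1$ and $v=f/U$, $f\in\cI$, shows
that $U\in\cI\cH^\infty$, and we take $\varphi_n=1$. So assume that
$E\neq\emptyset$ and $\|g\|_\omega=1$. For each $\varepsilon\in(0,1)$ we
construct a function $\varphi=kh$ with the required properties, in such a way
that $\varphi(0)\to1$ as $\varepsilon\to0$.

\medskip
\noindent\emph{Step 1. The factor $h$.}
By Beurling's theorem there are $f_n\in\cI$ with $f_n/U\to1$ in $\cH^2$. The
inner factor $\theta_n$ of $f_n/U$ satisfies
$$|\theta_n(0)|\geq|(f_n/U)(0)|\,\big/\,\|f_n/U\|_2\longrightarrow1 .$$
By \eqref{mass}, we can thus fix $f\in\cI$, normalized by $\|f\|_\omega=1$, such
that the inner factor $\theta$ of $f/U$ has $\|\nu_\theta\|\leq\varepsilon$.
Choose $\tau\in(0,1]$ with $\tau\|\nu_f\|\leq\varepsilon$.

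The set $\Gamma:=\{\zeta\in\T:\dist(\zeta,E)<t\}$ decreases to the null set $E$
as $t\to0$. For small $t$ it is a finite union of disjoint open arcs
$\gamma_j=(a_j,b_j)$, each of which meets $E$. Let $\ell_j$ be the length of
$\gamma_j$, and fix $t$ so small that
$$\sum_j\ell_j\leq\varepsilon,\qquad
2\int_\Gamma\log\frac1{|f|}\,dm\leq\varepsilon,\qquad
|f|\leq\tau\ \text{ on }\Gamma.$$
The set $\widehat\Gamma:=\{r\zeta:0<r\leq1,\ \zeta\in\Gamma\}$ is open in
$\overline\D$. Factor
$$f=Uhv,\qquad\text{where }\nu_h\text{ is the restriction of }\nu_{f/U}
\text{ to }\widehat\Gamma\text{ and }h(0)>0.$$
Since $\nu_{f/U}=\nu_\theta+2\log(1/|f|)\,m$, we have
$\|\nu_h\|\leq2\varepsilon$, and hence $h(0)^2\geq1-2\varepsilon$. The support
of $\nu_v$ misses $\widehat\Gamma\supset E$, so Lemma \ref{local} gives
$Uh\in\cI\cH^\infty$.

\medskip
\noindent\emph{Step 2. The factor $k$.}
Let $Z$ be the set of common zeros of $\cI$ in $\overline\D$, that is, $E$
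together with the zeros of $U$ in $\D$. It is compact, it contains
$\supp\nu_U$, and $g=0$ on $Z$. Apply Lemma \ref{damp} with
$$X:=Z\cup\bigcup_j\{a_j,b_j\},\qquad
\sigma:=\nu_h+\tau\nu_f+\sum_j\ell_j(\delta_{a_j}+\delta_{b_j}),$$
and let $d$, $M$ and $k$ be as in that lemma. Put $\varphi:=kh$. Then
$\|\varphi\|_\infty\leq1$, and $\|\sigma\|\leq5\varepsilon$ shows that
$\varphi(0)\to1$ as $\varepsilon\to0$. Moreover
$$u:=g\varphi=k\cdot(g/U)\cdot Uh\in\cI\cH^\infty .$$
It remains to prove that $u\in\cA(\D)$ and $[u]_\omega\lesssim1$.

\medskip
\noindent\emph{Step 3. Pointwise bounds.}
First we have
\begin{equation}\label{gest}
|g|\leq4M\,\omega(d)\qquad\text{on }\T\setminus X.
\end{equation}
Indeed, let $\zeta\in\T\setminus X$ and $\rho:=d(\zeta)$. If a point of $X$
nearest to $\zeta$ lies in $Z$, then $|g(\zeta)|\leq\omega(\rho)$. Otherwise it
is an endpoint of some $\gamma_j$, and $g$ has a zero within distance
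$\rho+\ell_j$ of $\zeta$. Then $|g(\zeta)|\leq(1+\ell_j/\rho)\,\omega(\rho)$ by
\eqref{om}, while the atom of $\sigma$ at that endpoint gives
$M(\zeta)\geq1+\ell_j/(4\rho)$.

Next, every $\eta\in\overline\D\setminus\{0\}$ satisfies
$|\zeta-\eta|\geq\frac12\big|\zeta-\eta/|\eta|\big|$, and the endpoints of
$\Gamma$ belong to $X$. Hence $\zeta$ is at distance at least $\rho/2$ from
$\supp\nu_h$ if $\zeta\notin\Gamma$, and from $\supp\nu_v$ if $\zeta\in\Gamma$.
It is always at distance at least $\rho$ from $\supp\nu_U$. When
$|\zeta-\eta|\geq\rho/2$ we have
$|\zeta-\eta|^{-2}\leq9(\rho+|\zeta-\eta|)^{-2}$. Since $\nu_h\leq\sigma$ and
$\tau\nu_{Uv}\leq\sigma$, formulas \eqref{der} and \eqref{defM} give
\begin{equation}\label{hest}
\begin{aligned}
|h|&=1,&\quad |h'|&\leq9M/d&\quad&\text{on }\T\setminus(X\cup\Gamma),\\
|Uv|&=1,&\quad \tau\,|(Uv)'|&\leq9M/d&\quad&\text{on }\Gamma\setminus X.
\end{aligned}
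\end{equation}

Each component $J$ of $\T\setminus X$ is either disjoint from $\Gamma$ or
contained in it. Near $J$ we write $\varphi=F\psi$, where
$$(F,\psi):=(1,\,kh)\ \text{ if }J\cap\Gamma=\emptyset,\qquad
(F,\psi):=\big(f,\,k/(Uv)\big)\ \text{ if }J\subset\Gamma.$$
In both cases $\|F\|_\omega=1$, the function $\psi$ is analytic across $J$, and
$|\psi|=|k|$ on $J$. Recall that $|f|\leq\tau\leq1$ on $\Gamma$. By
\eqref{kest} and \eqref{hest}, we obtain in both cases
\begin{equation}\label{psiest}
\Big(\sup_J|F|\Big)\,|\psi'|\lesssim\frac1{M\,d}\qquad\text{on }J.
\end{equation}
Also, $u$ extends continuously to $\T\setminus X$, and \eqref{kest} and
\eqref{gest} give
\begin{equation}\label{uest}
|u|\leq|g|\,|k|\lesssim\omega(d)\qquad\text{on }\T\setminus X.
\end{equation}

\medskip
\noindent\emph{Step 4. The Lipschitz estimate.}
Let $\xi,\zeta\in\T\setminus X$ be distinct, and set $s:=|\xi-\zeta|$ and
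$\rho:=d(\zeta)$.

\emph{Case} 1: $s\geq\rho/2$. Then $d(\xi)$ and $d(\zeta)$ are at most $3s$, so
$|u(\xi)-u(\zeta)|\lesssim\omega(s)$ by \eqref{uest}.

\emph{Case} 2: $s<\rho/2$. The shorter arc from $\zeta$ to $\xi$ lies in one
component $J$. On this arc $d\asymp\rho$ and, by \eqref{defM},
$M\asymp M(\zeta)$. Using $[gF]_\omega\leq1$, \eqref{gest}, \eqref{psiest} and
\eqref{om}, we get
\begin{align*}
|u(\xi)-u(\zeta)|
&\leq|(gF)(\xi)-(gF)(\zeta)|\,|\psi(\xi)|
+|g(\zeta)|\,|F(\zeta)|\,|\psi(\xi)-\psi(\zeta)|\\
&\lesssim\omega(s)+M(\zeta)\,\omega(\rho)\,\frac{s}{M(\zeta)\rho}
\ \leq\ 2\,\omega(s).
\end{align*}

The set $X\cap\T$ has measure zero. Hence the boundary values of $u$ agree
almost everywhere with a continuous function on $\T$ that satisfies
$|u(\xi)-u(\zeta)|\lesssim\omega(|\xi-\zeta|)$. Being the Poisson integral of
this function, $u$ belongs to $\cA(\D)$. Lemma \ref{tam} below gives
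$[u]_\omega\lesssim1$, and the proof is complete. \qed

\section{\bf Appendix. From the circle to the disk.}

The following lemma is due to Tamrazov \cite{Tam}. We include a proof, which
needs only the maximum principle.

\begin{lem}\label{tam}
If $u\in\cA(\D)$ and $|u(\xi)-u(\zeta)|\leq\omega(|\xi-\zeta|)$ for all
$\xi,\zeta\in\T$, then $[u]_\omega\leq2$.
\end{lem}

\begin{proof}
Fix $\zeta\in\T$ and $t>0$. For $z\in\T$ we have
$|z-(1+t)\zeta|\geq\max(t,|z-\zeta|)$, so \eqref{om} gives
$$\Big|\frac{u(z)-u(\zeta)}{z-(1+t)\zeta}\Big|\leq\frac{\omega(t)}{t}.$$
By the maximum principle this holds for all $z\in\overline\D$. Taking
$t=|z-\zeta|$, we find
$$|u(z)-u(\zeta)|\leq2\,\omega(|z-\zeta|)\qquad
(z\in\overline\D,\ \zeta\in\T).$$
Now fix $c$ with $0<|c|\leq2$. On the set $\overline\D\cap(\overline\D-c)$, the
function $|u(z+c)-u(z)|$ attains its maximum at a boundary point. There, $z$ or
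$z+c$ lies on $\T$, so the maximum is at most $2\,\omega(|c|)$.
\end{proof}

\end{document}
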